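\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{theoremd}{Theorem D}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Residues and the singular points of Nijenhuis operators}
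\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note classifies the singular points of analytic Nijenhuis operators which are differentially nondegenerate almost everywhere, a problem posed by Bolsinov, Konyaev and Matveev. The complete invariant is the hypersurface cut out by the characteristic polynomial on a transversal, and the hypersurfaces which occur are the fibrewise free divisors.

The method can be phrased in terms of the two Dirac products. A Poisson pencil is affine in its parameter for the cotangent product, and a pure pole for the tangent product. Taking residues, we recover any germ of a nondegenerate pencil, and any germ of a Nijenhuis operator, from a one-parameter family on a transversal.

For $\mathfrak{gl}$-regular operators, in any dimension, the invariant is a plane curve. We deduce a criterion for finite determinacy, list the singular points of corank one, and decide which pencils with two Jordan blocks can be put in Turiel form.
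\end{abstract}

\maketitle

\section{Introduction}

A \emph{Nijenhuis operator} on an $n$-dimensional manifold $M$ is an endomorphism $L$ of $TM$ for which
\[
 [Lu,Lv]=L[u,v]_L,\qquad\text{where}\quad [u,v]_L:=[Lu,v]+[u,Lv]-L[u,v].
\]
Complex structures are examples, as are the recursion operators of bihamiltonian systems. The first invariants of $L$ are the coefficients of
\[
 \chi(x,t)=\det(t-L(x)),
\]
which we collect into a map $\Phi:M\to\K^n$, where $\K=\R$ or $\C$. The operator is \emph{differentially nondegenerate} where $\dd\Phi$ is invertible, and there it has a single normal form, a companion matrix \cite{BKM1}. We call $L$ \emph{generically nondegenerate} if this holds on a dense open set.

Describing singular points is one of the basic goals of Nijenhuis geometry \cite[Section 1.1]{Problems24}. Its classification for generically nondegenerate operators is Problem 73 in the recent list \cite{Problems26}. The partial results known to us are the following. Bolsinov, Konyaev and Matveev \cite{BKM3} parametrized the analytic \emph{$\mathfrak{gl}$-regular} operators (those with one Jordan block per eigenvalue) by $n$ functions of one variable. Different functions may give isomorphic operators, and they obtained normal forms for $n=2$. Konyaev \cite{Konyaev} studied linearization at points where $L$ is scalar, and Akpan \cite{Akpan} treated certain singular points at which $n-1$ coefficients of $\chi$ remain independent. The situation is similar for nondegenerate Poisson pencils. These are understood at regular points \cite{Turiel}, and at some classes of singular points \cite{GZ,BKMapp}.

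The goal of this note is to solve the problem in the analytic category, in all dimensions and for all Jordan types. We use the language of the \emph{tangent product} $\star$ and the \emph{cotangent product} $\circledast$ of Dirac structures, and the notion of \emph{concurrence}, in the form given to them by Frejlich and Mart\'inez Torres \cite{FMT}. The first product adds two-forms, and the second adds bivectors. A pencil $\pi_t=(t-N)\pi$ is a cotangent product, affine in $t$, whereas its inverse is a closed two-form which is purely polar in $t$. Taking the tangent product with a closed two-form which is holomorphic in $t$ destroys the first property, but leaves the polar part alone. The paper is built on the following principle:
\begin{quote}
\emph{A pencil is the polar part of a family of Poisson structures. One may thus change coordinates, and discard symplectic factors, separately for each value of $t$.}
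\end{quote}

Let us state the results. The splitting theorems of \cite{BKM1,Turiel} reduce local questions to a point where there is a single eigenvalue; a conjugate pair of non-real eigenvalues gives a holomorphic germ. After a shift, we may therefore assume that $L(0)$ is nilpotent. A \emph{transversal} is a submanifold $T$ through $0$ with
\[
 T_0T\oplus\im L(0)=T_0M.
\]
Its dimension $k$ is the number of Jordan blocks of $L(0)$. We write $y=(y_1,\dots,y_k)$ for coordinates on it. A \emph{fibred change of coordinates} is an analytic family of local diffeomorphisms $y\mapsto g(y,t)$ with $g(0,t)=0$.

A transversal inherits a $t$-dependent Poisson structure from a pencil, and a $t$-dependent module of vector fields from a Nijenhuis operator. We call these the \emph{transverse families}. They are minimal families in the sense of Definitions \ref{def:poisson} and \ref{def:inv}.

\begin{theorema}
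Two analytic germs of Nijenhuis operators, or of nondegenerate pencils, are isomorphic exactly when their transverse families differ by a fibred change of coordinates. Every minimal family occurs.
\end{theorema}

For a generically nondegenerate operator, the transverse family is encoded in one function. Call two germs $f(y,t)$ and $f'(y,t)$ \emph{equivalent} if
\[
 f'(y,t)=u(y,t)\,f(g(y,t),t)
\]
for a unit $u$ and a fibred change of coordinates $g$. Let $\Der(f)$ be the module of vector fields $V=\sum a_i(y,t)\partial_{y_i}$ with $Vf\in(f)$. Our main result is:

\begin{theoremb}
Consider analytic germs of generically nondegenerate Nijenhuis operators in dimension $n$, with $L(0)$ nilpotent with $k$ Jordan blocks. The assignment $L\mapsto f_L:=\chi|_{T\times\K}$ is a bijection from their isomorphism classes onto the equivalence classes of germs $f(y_1,\dots,y_k,t)$ such that:
\begin{enumerate}[F1)]
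 \item $f(0,t)$ vanishes to order exactly $n$;
 \item the complex zero set of $f,\partial_{y_1}f,\dots,\partial_{y_k}f$ has codimension at least two;
 \item $\Der(f)$ is generated by $k$ vector fields which vanish at the origin.
\end{enumerate}
\end{theoremb}

Condition F3 is the fibred version of Saito's notion of a free divisor \cite{Saito}. Every free divisor is realized by some operator (Example \ref{ex:free}). For general $k$ the answer thus takes the form of a complete invariant, a description of its range, and a model for each value; it is not a list. For $k=1$ we can be much more explicit:

\begin{theoremc}
Analytic germs for which $L(0)$ is a single nilpotent Jordan block of size $n$ are classified by the equivalence classes of germs $f(z,t)$ with $\ord f(0,t)=n$. Moreover:
\begin{enumerate}[a)]
 \item $L$ is generically nondegenerate exactly when it is determined by a finite jet. In that case $f$ can be taken to be a polynomial, and the critical set of $\Phi$ is either empty or the smooth hypersurface $\{\det L=0\}$.
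 \item If $n\geqslant3$ and $\dd\Phi(0)$ has rank $n-1$, then $f$ is equivalent to exactly one of
 \[
  t\,(z-t^{n-1}),\qquad\qquad (t-\varepsilon z^{\ell})(z-t^{n-1}),\quad \ell\geqslant1,\ \varepsilon\in\K^{\times}.
 \]
\end{enumerate}
\end{theoremc}

It is observed in \cite{Problems26} that the critical set has the shape described in a) in many examples. That source also asks which pencils can be put in \emph{Turiel form}, that is, are cotangent lifts of Nijenhuis operators. We answer this when there are two Jordan blocks, which is the smallest possible number:

\begin{theoremd}
Analytic germs of nondegenerate pencils for which $N(0)$ is nilpotent with two Jordan blocks are classified by bivectors $f(z,w,t)\,\partial_z\wedge\partial_w$, up to fibred changes of coordinates. Such a germ is that of a cotangent lift at a zero covector exactly when $\Der(f)$ contains a vector field which does not vanish at the origin.
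\end{theoremd}

Several ingredients are borrowed. Symplectic forms defined by residues in a spectral parameter are a standard device in integrable systems \cite{KP}. The idea of rebuilding a pencil from the degenerate leaves of its members is due to Gelfand and Zakharevich \cite{GZ}, who related certain pencils with two Jordan blocks per eigenvalue to Hilbert schemes of Poisson surfaces. We also use Saito's criterion \cite{Saito} and the homotopy method of singularity theory \cite{Mather,GS}. Analyticity is used throughout, and we make no claim in the smooth category.

\section{Dirac products and pencils}

In this preliminary section we fix conventions and recall what we need from \cite{FMT}.

All objects are germs of $\K$-analytic objects at a base point $0$. When $\K=\R$ we complexify. Our constructions commute with conjugation as long as the choices involved are real, so we argue as if $\K=\C$. Bivectors and two-forms are identified with the maps $T^*M\to TM$ and $TM\to T^*M$ which they induce.

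The {\bf tangent} and {\bf cotangent products} of Dirac structures $D,D'\subset TM\oplus T^*M$ are
\begin{align*}
 D\star D'&=\{u+\xi+\eta \ |\ u+\xi\in D,\ u+\eta\in D'\},\\
 D\circledast D'&=\{u+v+\xi \ |\ u+\xi\in D,\ v+\xi\in D'\},
\end{align*}
and $D$ and $D'$ {\bf concur} if $D\circledast D'$ is again Dirac. For bivectors $P,P'$ and a two-form $B$ with $1+PB$ invertible,
\[
 \Gr(P)\circledast\Gr(P')=\Gr(P+P'),\qquad \Gr(B)\star\Gr(P)=\Gr\big((1+PB)^{-1}P\big).
\]
Where $P$ is invertible, the latter is the graph of the two-form $P^{-1}+B$.

The following facts go back to Magri--Morosi \cite{MM} and to Libermann. We quote them as in \cite[Sections 9 and 10]{FMT}; they hold equally in the holomorphic setting.

\begin{lemma}\label{lem:concur}
\begin{enumerate}[a)]
 \item A Poisson structure $\pi$ and a closed two-form $\omega$ concur exactly when $\omega\pi\omega$ is closed. In that case $N=\pi\omega$ is Nijenhuis, and $N\pi$ is a Poisson structure commuting with $\pi$.
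 \item A Dirac structure pushes forward to the leaf space of a simple foliation $\cK$ exactly when it concurs with $\Gr(\cK)$. In particular, if $\omega$ is closed and $T\cK\subset\ker\omega$, then $\Gr(\omega)\circledast\Gr(\cK)=\Gr(\omega)$, and $\omega$ is pulled back from the leaf space.
\end{enumerate}
\end{lemma}

A (nondegenerate) {\bf pencil} on $M$ is a pair of commuting Poisson structures $\pi$ and $N\pi$, with $\pi$ invertible. We always assume that $N(0)$ is nilpotent. The Poisson structure $\pi_t:=(t-N)\pi$, whose graph is $\Gr(t\pi)\circledast\Gr(-N\pi)$, has inverse
\begin{equation}\label{eq:polar}
 \Omega_t:=\pi_t^{-1}=\sum_{j\geqslant0}t^{-j-1}\omega_j,\qquad \omega_j:=\pi^{-1}N^j .
\end{equation}
Hence all the forms $\omega_j$ are closed. Conversely, by Lemma \ref{lem:concur} a), a symplectic form $\omega_0$ and an endomorphism $N$ define a pencil as soon as $\omega_0N$ and $\omega_0N^2$ are closed two-forms.

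\section{Residues}\label{sec:res}

We now show that any generically invertible family of Poisson structures has a polar part, and that this polar part is a pencil.

\begin{definition}\label{def:poisson}
A {\bf Poisson family} on $Y=(\K^r,0)$ is a bivector $P(y,t)=P_t(y)$ on $Y$, analytic in $(y,t)$ and Poisson for each $t$, for which $\det P(0,t)$ vanishes to a finite order $d$. It is {\bf minimal} if $P(0,0)=0$. Two families are {\bf isomorphic} if they differ by a fibred change of coordinates.
\end{definition}

A {\bf probe} is a map germ $e:W\times\K\to Y$ with $e(0,t)=0$, where $W$ is any manifold germ. We write $e_t=e(\cdot,t)$. Fix a small $\delta>0$, and shrink $W$ so that, for each $w\in W$, the function $\det P(e(w,t),t)$ is holomorphic near the disc $|t|\leqslant\delta$, with exactly $d$ zeros there and none on the boundary. Let $\cO$ be the ring of functions holomorphic near this disc, and let $\oint$ denote $\frac1{2\pi i}\int_{|t|=\delta}$.

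By the Smith normal form, the $\cO$-module
\[
 C_w:=\cO^r/P(e(w,t),t)\,\cO^r
\]
is a vector space of dimension $d$. The eigenvalues of $t$ on $C_w$ are the zeros of the determinant, with their multiplicities. We define
\[
 \kappa_w:T_wW\to C_w,\quad \kappa_w(v):=[\dd e_t(v)],\qquad\qquad \omega^e_j:=\oint t^j\,e_t^*(P_t^{-1})\,\dd t .
\]
The $\omega_j^e$ are closed two-forms on $W$, since each $P_t^{-1}$ is closed. We call $e$ {\bf complete} if $\kappa_0$ is onto, and {\bf universal} if $\kappa_0$ is bijective.

\begin{example}\label{ex:poly}
Let $W$ be the space of $\K^r$-valued polynomials of degree less than $m$, and let $e(w,t)=w(t)$. This {\bf polynomial probe} is complete for $m\geqslant d$, because $t^d$ annihilates $C_0$.
\end{example}

\begin{proposition}\label{pro:res}
Let $e$ be a complete probe. Then $\kappa_w$ is onto for $w$ near $0$, and $\ker\kappa$ is tangent to a foliation. The forms $\omega_j^e$ descend to its leaf space, where they are the forms \eqref{eq:polar} of a pencil, and $\kappa$ identifies $N$ with multiplication by $t$. Up to isomorphism, this pencil $\mathsf M(P)$ depends only on the isomorphism class of $P$.
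\end{proposition}
\begin{proof}
\emph{Step 1. The residue pairing.} Evaluating $P$ along $t\mapsto(e(w,t),t)$, put
\[
 b(a,a'):=\oint\langle P^{-1}a,a'\rangle\,\dd t,\qquad a,a'\in\cO^r .
\]
This is skew-symmetric and vanishes for $a\in P\cO^r$, so it is defined on $C_w$. Suppose $b(a,\cdot)=0$. Then the Laurent series of $P^{-1}a$ on the circle has no negative part, so $P^{-1}a$ has no poles in the disc, and $a\in P\cO^r$. Thus $b$ is nondegenerate on $C_w$. By definition,
\begin{equation}\label{eq:pairing}
 \omega^e_j(u,v)=b(t^j\kappa u,\kappa v).
\end{equation}

\noindent\emph{Step 2. The leaf space.} By \eqref{eq:pairing}, the rank of $\omega_0^e$ at $w$ is at most $d$, with equality exactly when $\kappa_w$ is onto. This is an open condition, so it holds near $0$. There $\ker\kappa=\ker\omega^e_0$ is the kernel of a closed form of constant rank, and so is tangent to a foliation $\cK$.

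Again by \eqref{eq:pairing}, $T\cK\subset\ker\omega_j^e$ for all $j$. By Lemma \ref{lem:concur} b), all these forms descend to the leaf space $\mathsf M_e$, whose tangent spaces are the $C_w$. On it $\omega_0$ is symplectic and $\omega_j=\omega_0N^j$, where $N$ is multiplication by $t$. The form $\omega_1\omega_0^{-1}\omega_1=\omega_2$ is closed, so $\omega_0^{-1}$ and $\omega_1$ concur, and we have a pencil. Note that $N(0)$ is nilpotent.

\noindent\emph{Step 3. Independence.} If $e'$ is a second complete probe, on $W'$, consider the probe
\[
 e''(w,w',t):=e(w,t)+e'(w',t)
\]
on $W\times W'$. It restricts to $e$ and $e'$ on the two factors, and so it is complete. The inclusions of the factors induce maps $\mathsf M_e\to\mathsf M_{e''}\leftarrow\mathsf M_{e'}$ which preserve every $\omega_j$. They are local diffeomorphisms, because $\omega_0$ is symplectic and the dimensions agree.

Finally, if $g$ is an isomorphism from $P$ to $P'$, then $e_t$ and $g_t\circ e_t$ define the same forms on $W$.
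\end{proof}

Restricting a complete probe to a slice for $\cK$, we obtain a universal probe defined on $\mathsf M(P)$ itself.

\section{Transverse families of pencils}

Let $\iota:T\to M$ be a transversal for the operator $N$ of a pencil. Then $T_0T$ is complementary to the symplectic leaf of $\pi_0=-N\pi$. By \cite{Weinstein}, $T$ is cosymplectic for $\pi_0$ near $0$, and the induced Poisson structure vanishes at $0$.

Being cosymplectic is an open condition, so the pullback of $\Gr(\pi_t)$ to $T$ is the graph of a Poisson structure $P^T_t$ for all small $t$. Where $\pi_t$ is invertible, this pullback is the graph of $\iota^*\Omega_t$, whence
\begin{equation}\label{eq:transverse}
 (P^T_t)^{-1}=\iota^*\Omega_t .
\end{equation}
Thus $P^T$ is a minimal Poisson family, the {\bf transverse family} of the pencil.

The next lemma is the Poisson version of Moser's argument, with a parameter.

\begin{lemma}\label{lem:moser}
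Let $P$ be a minimal Poisson family, and let $B_t$ be closed two-forms, analytic in $t$. Then the family with graph $\Gr(B_t)\star\Gr(P_t)$ is isomorphic to $P$.
\end{lemma}
\begin{proof}
Since $P(0,0)=0$, the bivector $P^s:=(1+sPB)^{-1}P$ is analytic near the origin for all $s\in[0,1]$. The radial homotopy gives primitives $\beta_t$ of $B_t$ which vanish at $y=0$. Put $X^s:=-P^s(\beta_t)$.

Where $P$ is invertible, we have $(P^s)^{-1}=P^{-1}+sB$ and $\iota_{X^s}(P^s)^{-1}=-\beta_t$. Hence
\[
 \partial_sP^s+\mathcal{L}_{X^s}P^s=0
\]
on a dense set, and so everywhere. The field $X^s$ vanishes along $y=0$. Its flow therefore exists up to time one near the origin, and is the required fibred change of coordinates.
\end{proof}

\begin{theorem}\label{thm:pencil}
\begin{enumerate}[a)]
 \item Every pencil is isomorphic to $\mathsf M(P^T)$, for any transversal $T$.
 \item If $P$ is a minimal Poisson family, then every transverse family of $\mathsf M(P)$ is isomorphic to $P$.
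\end{enumerate}
Hence $P\mapsto\mathsf M(P)$ is a bijection between isomorphism classes of minimal Poisson families and of pencils.
\end{theorem}
\begin{proof}
\emph{Proof of a).} Regard $\pi_t$ as a Poisson family on $M$. For this family, the substitution $t\mapsto N(0)$ identifies $C_0$ with $T_0M$. The probe $e(x,t)=x$ is universal, and by \eqref{eq:polar} its forms are the $\omega_j$. So the given pencil is $\mathsf M(\pi_\bullet)$.

Now let $e$ be a polynomial probe into $T$ of large degree. It is complete for $P^T$. Since $T_0T+\im N(0)=T_0M$ and $N(0)$ is nilpotent, we have $\sum_jN(0)^jT_0T=T_0M$. So $\iota\circ e$ is complete for $\pi_\bullet$. By \eqref{eq:transverse} the two probes define the same forms, whence $\mathsf M(P^T)\cong\mathsf M(\pi_\bullet)$.

\noindent\emph{Proof of b).} Let $e$ be a universal probe on $M=\mathsf M(P)$. Since $P(0,0)=0$, evaluation at $t=0$ identifies $C_0/tC_0$ with $T_0Y$. Thus $\dd e_0:T_0M\to T_0Y$ is onto, with kernel $\im N(0)$. For any transversal $T$, it follows that $e_t|_T$ is a fibred change of coordinates from $T$ to $Y$.

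By the definition of $\omega_j$ and by \eqref{eq:polar}, the Laurent series of
\[
 B_t:=e_t^*(P_t^{-1})-\Omega_t
\]
on $|t|=\delta$ has no negative part. By Cauchy's formula, $B_t$ is a family of closed two-forms which is analytic in $(x,t)$ over the whole disc. Let $P'$ be the family on $T$ which corresponds to $P$ under $e_t|_T$. Restricting to $T$ and using \eqref{eq:transverse}, we get $(P'_t)^{-1}=(P_t^T)^{-1}+\iota^*B_t$. That is,
\[
 \Gr(P'_t)=\Gr(\iota^*B_t)\star\Gr(P^T_t),
\]
and Lemma \ref{lem:moser} concludes the proof.
\end{proof}

\section{Transverse families of Nijenhuis operators}

Nijenhuis operators correspond to the Poisson families which are linear on the fibres of a vector bundle. It is convenient to describe these through vector fields.

\begin{definition}\label{def:inv}
An {\bf involutive family} on $Y=(\K^k,0)$ is a module $\cF$ of $t$-dependent vector fields on $Y$ which is closed under brackets, and is generated by the columns of a $k\times k$ matrix $\rho(y,t)$ for which $\det\rho(0,t)$ vanishes to a finite order $n$. It is {\bf minimal} if $\rho(0,0)=0$. Isomorphisms are again fibred changes of coordinates.
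\end{definition}

For a probe $e$ we now put $C_w:=\cO^k/\rho(e(w,t),t)\cO^k$, which has dimension $n$. We define $\kappa$, and complete and universal probes, as before.

\begin{proposition}\label{pro:resN}
Let $e$ be a complete probe for $\cF$. Then $\kappa_w$ is onto for $w$ near $0$, and $\ker\kappa$ is tangent to a foliation. Multiplication by $t$ descends to a Nijenhuis operator on its leaf space. Up to isomorphism, this operator $\mathsf L(\cF)$ depends only on the isomorphism class of $\cF$.
\end{proposition}
\begin{proof}
Let $V_1,\dots,V_k$ be the columns of $\rho$, and write $[V_i,V_j]=\sum c_{ij}^lV_l$. On $Y\times\K^k$, with coordinates $(y,p)$, define $\widehat P$ by
\begin{equation}\label{eq:linear}
 \{y_a,y_b\}=0,\qquad\{p_i,y_a\}=V_i(y_a),\qquad\{p_i,p_j\}=\textstyle\sum c_{ij}^lp_l .
\end{equation}
Where $\rho$ is invertible, this is the canonical Poisson structure of $T^*Y$, written in the frame $V_i$. Hence $\widehat P$ is a Poisson family, of order $2n$.

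Let $W'$ be the space of $\K^k$-valued polynomials of degree less than $n$, and put $\widehat e(w,w',t):=(e(w,t),w'(t))$. Along $p=0$, the matrix of $\widehat P$ is off-diagonal, with blocks $\rho$ and $-\rho^{\top}$. So at a point $(w,0)$ we have
\[
 \widehat C=C_w\oplus\operatorname{coker}\rho^\top,\qquad\widehat\kappa=\kappa_w\oplus\kappa'_w .
\]
The map $\kappa'_0$ is onto, since $t^n$ annihilates its target. Thus $\widehat e$ is complete, and by Proposition \ref{pro:res}, $\kappa_w$ is onto near $0$.

The map $W\times0\to\mathsf M(\widehat P)$ has differential $\kappa$, and so has constant rank $n$. Its fibres form the required foliation. Its image is a submanifold whose tangent spaces $C_w\subset\widehat C$ are invariant under $N=t$. The restriction of a Nijenhuis operator to an invariant submanifold is Nijenhuis, so we obtain the required operator.

Independence of $e$ follows by using the probe $e+e'$, as in Step 3 of Proposition \ref{pro:res}. An isomorphism $g$ of families induces, through $\dd g_t$, isomorphisms between the modules $C_w$ for the probes $e_t$ and $g_t\circ e_t$, and these commute with $\kappa$.
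\end{proof}

\begin{remark}\label{rem:model}
This is an explicit model. Choose polynomial vectors whose classes form a basis of $C_0$, and let $W$ be their span. Then $\mathsf L(\cF)$ at $w\in W$ is the operator of multiplication by $t$ modulo the columns of $\rho(w(t),t)$.
\end{remark}

Now let $L$ be a Nijenhuis operator on $M$, with $L(0)$ nilpotent. Since
\[
 [(t-L)u,(t-L)v]=(t-L)\big(t[u,v]-[u,v]_L\big),
\]
the matrix $t-L$ defines an involutive family $\cF_L$ on $M$. The probe $e(x,t)=x$ is universal for it, and shows that $\mathsf L(\cF_L)=L$.

For a transversal $T$, the {\bf transverse family} $\cF^T$ consists of the restrictions to $T$ of those fields of $\cF_L$ which are tangent to $T$. It is closed under brackets. The map $TM|_T\to TM|_T/TT$ induced by $t-L$ is onto at the origin, so its kernel is a bundle of rank $k$. In frames adapted to this kernel and to $TT$,
\begin{equation}\label{eq:block}
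 (t-L)|_T=\begin{pmatrix}\rho^T&*\\0&A\end{pmatrix},\qquad A\ \text{invertible},
\end{equation}
and the columns of the block $\rho^T$ generate $\cF^T$. We have $\rho^T(0,0)=0$, because $T_0T\cap\im L(0)=0$. So $\cF^T$ is a minimal involutive family, and
\begin{equation}\label{eq:det}
 \det\rho^T=\text{unit}\cdot\chi|_{T\times\K}.
\end{equation}

\begin{theorem}\label{thm:nij}
\begin{enumerate}[a)]
 \item $L$ is isomorphic to $\mathsf L(\cF^T)$, for any transversal $T$.
 \item If $\cF$ is a minimal involutive family, then every transverse family of $\mathsf L(\cF)$ is isomorphic to $\cF$.
\end{enumerate}
Hence $\cF\mapsto\mathsf L(\cF)$ is a bijection between isomorphism classes of minimal involutive families and of Nijenhuis operators with $L(0)$ nilpotent.
\end{theorem}
\begin{proof}
\emph{Proof of a).} Let $e$ be a complete probe for $\cF^T$, and regard it also as a probe into $M$. By \eqref{eq:block}, the inclusion $TT\subset TM$ identifies the modules $C_w$ of $\cF^T$ and of $\cF_L$, compatibly with $\kappa$. Hence $\mathsf L(\cF^T)\cong\mathsf L(\cF_L)=L$.

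\noindent\emph{Proof of b).} Let $e$ be a universal probe, defined on the manifold which carries $L=\mathsf L(\cF)$. As in Theorem \ref{thm:pencil}, minimality implies that $e_t|_T$ is a fibred change of coordinates.

For any vector field $u$ we have $\kappa(Lu)=t\kappa(u)$. This says that $\rho^{-1}\dd e_t\big((t-L)u\big)$ has no poles in $t$. By Cauchy's formula it is then analytic in $(x,t)$. Therefore $e_t|_T$ maps $\cF^T$ into $\cF$:
\[
 \dd(e_t|_T)\,\rho^T=\rho(e_t,t)\,a
\]
for an analytic matrix $a$. Along $y=0$, both $\det\rho^T$ and $\det\rho$ vanish to order $n$. So $a$ is invertible at the origin, and $\cF^T$ is mapped onto $\cF$.
\end{proof}

Theorems \ref{thm:pencil} and \ref{thm:nij} together make up Theorem A.

\section{The spectral hypersurface}

Let $\cF$ be an involutive family, and put
\[
 f:=\det\rho,\qquad Z:=\{f=0,\ \dd_yf=0\}\subset\C^k\times\C .
\]
We have $V_1\wedge\dots\wedge V_k=f\,\partial_{y_1}\wedge\dots\wedge\partial_{y_k}$. By involutivity, the Lie derivative of this multivector along any $V\in\cF$ is a multiple of it. Hence
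\begin{equation}\label{eq:tangent}
 \cF\subset\Der(f).
\end{equation}
We first express the nondegeneracy of $\mathsf L(\cF)$ in terms of $Z$.

\begin{lemma}\label{lem:crit}
Let $e$ be a complete probe. The operator $\mathsf L(\cF)$ is differentially nondegenerate at the leaf of $w$ exactly when the curve $t\mapsto(e(w,t),t)$, $|t|<\delta$, misses $Z$. It is generically nondegenerate exactly when $Z$ has codimension at least two.
\end{lemma}
\begin{proof}
Let $\chi(w,t)$ be the characteristic polynomial of $t$ on $C_w$. Then $f(e(w,t),t)=u\chi$, where $u$ has no zeros on the disc. Differentiating along $v\in T_wW$ gives
\begin{equation}\label{eq:dchi}
 \dd\chi(v)\equiv u^{-1}\,\dd_yf\big(\dd e_t(v)\big)\pmod\chi .
\end{equation}
The polynomial $\dd\chi(v)$ has degree less than $n$, so it is determined by its class in $\cO/(\chi)$.

By \eqref{eq:tangent}, $u^{-1}\dd_yf$ induces an $\cO$-linear map $C_w\to\cO/(\chi)$, and by \eqref{eq:dchi} this map is $\dd\Phi$. Both spaces have dimension $n$. The map is onto exactly when $f$ and the $\partial_{y_i}f$ have no common zero along the curve. This proves the first claim.

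For the second, take a polynomial probe, so that $(w,t)\mapsto(w(t),t)$ is a submersion. If $Z$ has codimension at least two, its preimage has dimension less than $\dim W$, and so projects to a null set in $W$. The Jacobian of $\Phi$ is then not identically zero.

Otherwise $Z$ contains a hypersurface $\{h=0\}$ through the origin. Since $f(0,t)\not\equiv0$, the function $h(0,t)$ has an isolated zero at $t=0$. By Rouch\'e's theorem, $h(w(t),t)$ has a zero for every small $w$. The Jacobian then vanishes identically.
\end{proof}

The next lemma is Saito's criterion \cite{Saito} with a parameter. We include the proof.

\begin{lemma}\label{lem:saito}
Let $f$ be a germ satisfying F2.
\begin{enumerate}[a)]
 \item If $f=\det\rho$ for an involutive family $\cF$, then $\cF=\Der(f)$.
 \item If $\Der(f)$ is generated by the columns of a $k\times k$ matrix $\rho$, then $\det\rho/f$ is a unit.
\end{enumerate}
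\end{lemma}
\begin{proof}
a) At a point of $\{f=0\}\setminus Z$ the differential of $\det\rho$ is not zero, so $\rho$ has rank $k-1$. By \eqref{eq:tangent}, its image is $\ker\dd_yf$. If $V\in\Der(f)$, it follows that $\adj(\rho)V$ vanishes on $\{f=0\}\setminus Z$, where $f$ is reduced. So $\rho^{-1}V=\adj(\rho)V/f$ is holomorphic off $Z$. It extends across $Z$ by Riemann's theorem, and so $V\in\cF$.

b) By coherence, the columns of $\rho$ generate $\Der(f)$ at all nearby points. Off $\{f=0\}$, this module contains every vector field. Near a point of $\{f=0\}\setminus Z$ we may take $f$ as the coordinate $y_1$, and the module then has the basis $y_1\partial_{y_1},\partial_{y_2},\dots,\partial_{y_k}$. Thus $\det\rho/f$ and its reciprocal are holomorphic off $Z$, and both extend.
\end{proof}

\begin{proof}[Proof of Theorem B]
\emph{The map is well defined.} By Theorem \ref{thm:nij}, the isomorphism class of $\cF^T$ depends only on that of $L$. By \eqref{eq:det}, the same is true of the equivalence class of $f_L$. Condition F1 holds because $f_L(0,t)=t^n$, and F2 holds by Lemma \ref{lem:crit}. By Lemma \ref{lem:saito} a), $\Der(f_L)=\cF^T$, which gives F3.

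\noindent\emph{It is injective.} If $f_L$ and $f_{L'}$ are equivalent, a fibred change of coordinates identifies $\Der(f_L)$ with $\Der(f_{L'})$. These are the transverse families, so $L\cong L'$ by Theorem \ref{thm:nij}.

\noindent\emph{It is surjective.} Let $f$ satisfy F1--F3. The module $\Der(f)$ is closed under brackets. By Lemma \ref{lem:saito} b), it is a minimal involutive family whose determinant is $f$, up to a unit. The operator $L=\mathsf L(\Der(f))$ lives in dimension $n$, and $L(0)$ is nilpotent with $\dim C_0/tC_0=k$ blocks. It is generically nondegenerate by Lemma \ref{lem:crit}. Finally, $f_L$ is equivalent to $f$ by Theorem \ref{thm:nij} b) and \eqref{eq:det}.
\end{proof}

\subsection*{Two examples}

The first shows that an operator can split even though all its eigenvalues coincide.

\begin{example}
Suppose $f_L=f_1\cdots f_k$, where the $f_i$ vanish at the origin and the $\dd_yf_i$ are independent there. Then F2 holds, so $L$ is generically nondegenerate. In the fibred coordinates $y_i=f_i-f_i(0,t)$ we have $f_i=y_i+t^{n_i}u_i(t)$, with $u_i(0)\neq0$. Rescaling $y_i$ by $u_i$ shows that $f_L$ is equivalent to $\prod(y_i+t^{n_i})$. By Theorem B, $L$ is the direct product of $k$ differentially nondegenerate companion blocks, of sizes $n_1,\dots,n_k$.
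\end{example}

The second shows that the problem contains the classification of free divisors.

\begin{example}\label{ex:free}
Let $h(y)$ be a reduced equation of a free divisor whose logarithmic vector fields all vanish at $0$. (Any free divisor is the product of such a one with a smooth factor.) Every singular plane curve is an example \cite{Saito}. Let $c(t)$ be an arc through $0$ which does not lie in $\{h=0\}$. Then
\[
 f(y,t)=h(y+c(t))
\]
satisfies F1--F3, with $n=\ord h(c(t))$. It therefore defines a generically nondegenerate operator, from which $\{h=0\}$ is recovered as $\{f_L(\cdot,0)=0\}$. If $h$ is irreducible, then so is $f$, and the operator is not a direct product.
\end{example}

\section{$\mathfrak{gl}$-regular operators and plane curves}

When $k=1$, a transversal is a curve $\gamma(z)$ whose velocity is a cyclic vector, and
\[
 f_L(z,t)=\det\big(t-L(\gamma(z))\big).
\]
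A minimal involutive family is now just the module generated by a field $f(z,t)\partial_z$, with $f(0,0)=0$ and $f(0,t)\not\equiv0$. Two such families are isomorphic exactly when the functions are equivalent. So Theorem \ref{thm:nij} gives the first sentence of Theorem C, with no nondegeneracy assumption.

The polynomial probe $x(t)=x_0+x_1t+\dots+x_{n-1}t^{n-1}$ is universal. Write, by Weierstrass preparation,
\[
 f(x(t),t)=\text{unit}\cdot\big(t^n+\textstyle\sum_{j<n}\sigma_j(x)t^j\big).
\]
The model of Remark \ref{rem:model} is then the companion matrix
\begin{equation}\label{eq:companion}
 L_f\,\partial_{x_j}=\partial_{x_{j+1}}\quad(j<n-1),\qquad L_f\,\partial_{x_{n-1}}=-\textstyle\sum_j\sigma_j(x)\,\partial_{x_j}.
\end{equation}

\begin{remark}
The models \eqref{eq:companion} are, in different notation, those of \cite{BKM3}, where it is shown that they exhaust the analytic $\mathfrak{gl}$-regular germs. The symmetries of these operators are described in \cite{BKM4}. What we add is the equivalence relation. It is the contact equivalence of bifurcation theory \cite{GS}, with both the parameter $t$ and the line $z=0$ held fixed.
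\end{remark}

We say that $L$ is {\bf finitely determined} if, for some $r$, every analytic Nijenhuis operator with the same $r$-jet at $0$ is isomorphic to $L$.

\begin{proposition}
The operator $L=L_f$ is generically nondegenerate exactly when it is finitely determined. In that case $f$ is equivalent to a polynomial, and the critical set of $\Phi$ is either empty or the smooth hypersurface $\{\det L=0\}$.
\end{proposition}
\begin{proof}
\emph{Step 1. The critical set.} By Lemma \ref{lem:crit}, $L$ is generically nondegenerate exactly when $Z=\{f=f_z=0\}$ is contained in the origin. Assume this. If $Z$ is empty, so is the critical set. Otherwise the critical set consists of those $x$ for which the graph of $x(t)$ passes through the origin, and so it is $\{x_0=0\}$.

We have $f(z,0)\not\equiv0$, since otherwise $Z$ would contain the line $t=0$. Hence $\det L=\text{unit}\cdot f(x_0,0)$ is a unit times a positive power of $x_0$.

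\noindent\emph{Step 2. Nondegeneracy implies determinacy.} Since $f(0,t)\not\equiv0$, the ideal $J=(f,zf_z)$ vanishes only at the origin. So $\fm^r\subset J$ for some $r$, where $\fm=(z,t)$. We claim that $f+h$ is equivalent to $f$ for every $h\in\fm^{r+1}$.

Put $f_s=f+sh$, and work in the local ring of $(z,t,s)$ at $(0,0,s_0)$, for $s_0\in[0,1]$. Both $h$ and $zh_z$ lie in $\fm J$, so Nakayama's lemma gives $(f_s,z\partial_zf_s)=J$. Hence
\[
 h=af_s+bz\,\partial_zf_s,\qquad\text{that is,}\qquad(\partial_s-bz\partial_z)f_s=af_s,
\]
with $a$ and $b$ analytic. The flow of $\partial_s-bz\partial_z$ preserves $t$ and the locus $z=0$. So the equivalence class of $f_s$ is locally constant in $s$, and the claim follows.

In particular, $f$ is equivalent to its Taylor polynomial of degree $r$. Apply the claim to $f_L$. If $L'$ has the same $r$-jet as $L$, then $f_{L'}-f_L\in(z^{r+1})$, both being computed along the same curve. So $L'\cong L$.

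\noindent\emph{Step 3. Determinacy implies nondegeneracy.} Given $r$, put $f^\varepsilon=f+\varepsilon z^{r+1}$. The functions $f^\varepsilon(x(t),t)$ and $f(x(t),t)$ agree to order $r$ in $x$, and so do their Weierstrass polynomials. Thus $L_{f^\varepsilon}$ and $L_f$ have the same $r$-jet.

The common zeros of $f^\varepsilon$ and $\partial_zf^\varepsilon$ lie on the curve $zf_z=(r+1)f$. This curve has finitely many branches, and none lies in $z=0$. On each branch, $f^\varepsilon$ vanishes identically for at most one $\varepsilon$. So $L_{f^\varepsilon}$ is generically nondegenerate for all but finitely many $\varepsilon$. If $L_f$ is determined by its $r$-jet, it is isomorphic to these operators.
\end{proof}

It remains to prove part b) of Theorem C.

\begin{proposition}
Let $n\geqslant3$, and suppose that $\dd\Phi(0)$ has rank $n-1$ for $L_f$. Then $f$ is equivalent to exactly one of the germs $t(z-t^{n-1})$ and $(t-\varepsilon z^\ell)(z-t^{n-1})$, with $\ell\geqslant1$ and $\varepsilon\in\K^\times$. All of these have rank $n-1$.
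\end{proposition}
\begin{proof}
By \eqref{eq:dchi}, $\dd\Phi(0)$ is multiplication by a unit times $f_z(0,t)$ on $\K[t]/(t^n)$. So it has rank $n-1$ exactly when $\ord f_z(0,t)=1$, as is the case for the listed germs.

Since $n\geqslant3$, the quadratic part of $f$ is then $z(\alpha t+\beta z)$, with $\alpha\neq0$. By the Morse lemma, $\{f=0\}$ consists of two smooth transverse branches, one of them tangent to $z=0$:
\[
 f=\text{unit}\cdot\big(z-t^{n-1}a(t)\big)\big(t-B(z)\big),\qquad a(0)\neq0 .
\]
The exponent $n-1$ is forced by $\ord f(0,t)=n$. Reparametrizing and rescaling $z$, we arrange that $B=\varepsilon z^\ell$, where possibly $\varepsilon=0$, and that $a(0)=1$.

On the first branch, $t-\varepsilon z^\ell$ is $t$ times a unit, because $\ell(n-1)\geqslant2$. So there is a function $q(t)$ with $1+(t-\varepsilon z^\ell)q(t)=1/a(t)$ on that branch. The fibred coordinate
\[
 \widetilde z:=z\,\big(1+(t-\varepsilon z^\ell)\,q(t)\big)
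\]
equals $t^{n-1}$ on the first branch, and equals $z$ on the second. This gives the normal form.

For uniqueness, an equivalence between two normal forms is given by $z\mapsto z\,c(z,t)$, with $c$ a unit. It preserves the branch tangent to $z=0$, which is $z=t^{n-1}$ for both. This forces $c(0,0)=1$. On the other branch it therefore preserves the leading term $\varepsilon z^\ell$ of $t$.
\end{proof}

\section{The Turiel form}

The {\bf cotangent lift} of a Nijenhuis operator $L$ on $Q$ is the Poisson family \eqref{eq:linear} on $T^*Q$ which is associated with $\rho=t-L$. It is affine in $t$, and so is a pencil. Up to an overall sign,
\[
 \Omega_t=\dd\,\big\langle p,(t-L)^{-1}\dd x\big\rangle ,
\]
and along the zero section $N=L\oplus L^*$.

\begin{proof}[Proof of Theorem D]
Every bivector in dimension two is Poisson. So the minimal Poisson families on $\K^2$ are the bivectors $f(z,w,t)\,\partial_z\wedge\partial_w$ with $f(0,0,0)=0$ and $f(0,0,t)\not\equiv0$. The first claim is thus a case of Theorem \ref{thm:pencil}. Note that a unit can always be removed from $f$: if $f=uf_0$, with $f_0$ independent of $w$, then
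\begin{equation}\label{eq:unit}
 \frac{\dd z\wedge\dd w}{uf_0}=\frac{\dd z\wedge\dd\widetilde w}{f_0},\qquad\widetilde w:=\int_0^w\frac{\dd w}{u}.
\end{equation}

Suppose the pencil is the lift of $L$, at a zero covector. Then $L(0)$ is a single Jordan block, say of size $n$. Take a transversal $\gamma(z)$ for $L$, and define covectors $\xi(z)$ along it by
\[
 \xi(L^j\gamma')=0\quad(j<n-1),\qquad\xi(L^{n-1}\gamma')=1 .
\]
Since $L^{n-1}\gamma'$ spans $\ker L$ at $0$, we have $\xi(0)\notin\im L^*(0)$. So $T=\{(\gamma(z),w\,\xi(z))\}$ is a transversal for $N$.

The matrix $\adj(t-L)$ is $L^{n-1}$ plus a combination of lower powers of $L$. Hence $\xi\big((t-L)^{-1}\gamma'\big)=1/f_L$, and
\[
 \iota^*\Omega_t=\pm\frac{\dd w\wedge\dd z}{f_L(z,t)} .
\]
By \eqref{eq:transverse}, the transverse family is $\pm f_L\,\partial_z\wedge\partial_w$, and $\partial_w\in\Der(f_L)$. The existence of a nonvanishing field in $\Der(f)$ is invariant under isomorphisms of families. So the condition is necessary.

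Conversely, suppose $V\in\Der(f)$ does not vanish at the origin. After a fibred change of coordinates, $V=\partial_w$. Then $\partial_wf\in(f)$, so $f$ is a unit times $f_0(z,t):=f(z,0,t)$. By Theorem C, there is an operator $L$ for which $f_L$ is equivalent to $f_0$. By the computation above and by \eqref{eq:unit}, the transverse family of its lift is isomorphic to the given one. The two pencils are then isomorphic, by Theorem \ref{thm:pencil}.
\end{proof}

\begin{example}
For each $n$, the germ $f=t^n+zw$ defines a pencil in dimension $2n$ with two Jordan blocks. At $t=0$, any field in $\Der(f)$ is tangent to both axes of $\{zw=0\}$, and so vanishes at the origin. This pencil is therefore not a cotangent lift at a zero covector. By contrast, $f=t^n+z$ gives the lift of the differentially nondegenerate operator, which is the normal form of \cite{BKMapp}.
\end{example}

\end{document}
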